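\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Av}{\operatorname{Av}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dis}{\mathrm{d}}
\newcommand{\con}{\mathrm{c}}
\newcommand{\DB}{(\mathcal{D},\mathcal{B})}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
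\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Bohr sets in $A-A+S$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a discrete abelian group and let $A\subseteq G$ have positive upper Banach density. Bienvenu, Griesmer, Le and L\^e proved that $A-A+S$ contains a Bohr set whenever $S$ supports a KMF mean, with frequencies taken from the spectrum of that mean. We give a short proof: averaging the translated correlation function of $A$ over $S$ produces an absolutely convergent Fourier series that is positive at $0$ and vanishes outside $A-A+S$.

We also derive their applications to polynomial values, to polynomial values at primes and to $\lfloor n^c\rfloor$, including the versions restricted by a second difference set, from a single formula.
\end{abstract}

\maketitle
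\tableofcontents

\section{Introduction}

\subsection{History and motivation}

Let $G$ be a discrete abelian group of any cardinality, with dual group $\widehat G$ and trivial character $\chi_0$. Given a finite set $\Lambda\subseteq\widehat G$ and $\eta>0$, the \emph{Bohr set} with \emph{frequencies} $\Lambda$ and \emph{radius} $\eta$ is
\[
B(\Lambda;\eta)=\{g\in G:|\chi(g)-1|<\eta\text{ for every }\chi\in\Lambda\}.
\]

Suppose that $A\subseteq G$ has positive upper Banach density $d^*(A)$. Bogolyubov \cite{Bogolyubov} for $G=\Z$, and F{\o}lner \cite{Folner} in general, found a Bohr set inside $A-A+A-A$. F{\o}lner also showed that $A-A$ covers a Bohr set up to a set of density zero. By an example of K\v r\'i\v z \cite{Kriz}, $A-A$ need not cover one entirely. Three summands can suffice: Bergelson and Ruzsa \cite{BR} found Bohr sets in $s_1A+s_2A+s_3A\subseteq\Z$ for nonzero integers $s_i$ with sum zero.

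\subsection{Expanding difference sets}

Bienvenu, Griesmer, Le and L\^e \cite{BGLL} asked which third summands turn every such difference set into a set containing a Bohr set.

\begin{definition}
We call $S\subseteq G$ \emph{$\DB$-expanding} if $A-A+S$ contains a Bohr set whenever $d^*(A)>0$.
\end{definition}

Their main theorem is a criterion in terms of KMF means, named after Kamae and Mend\`es France and defined in Section~\ref{sec:kmf}. The purpose of this note is to prove it more simply. We state it in its refined form.

\begin{Maintheorem}[{\cite[Theorems A and 3.9]{BGLL}}]\label{thm:A}
Let $m$ be a KMF mean supported on $S\subseteq G$, and let $d^*(A)>0$. Then $A-A+S$ contains a Bohr set with frequencies in $\spec(m)$. In particular, $S$ is $\DB$-expanding.
\end{Maintheorem}

A Bohr set contains the common kernel of its frequencies. So $A-A+S$ contains a subgroup of finite index if every character in $\spec(m)$ has finite order, and it equals $G$ if $\spec(m)=\{\chi_0\}$. In \cite{BGLL} the refinement is proved with an arbitrary positive measure having an atom in place of $A$. We recover that version as well, in Theorem~\ref{thm:general}.

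A family of integer polynomials is \emph{jointly intersective} if it has a common root modulo every $q\in\N$. It is \emph{of the second kind} if this root can always be chosen coprime to $q$. For one polynomial we drop the word ``jointly''.

\begin{Maintheorem}[{\cite[Theorem B]{BGLL}}]\label{thm:B}
Suppose that $A\subseteq\Z$ and $d^*(A)>0$. Let $S$ be one of the following sets:
\begin{enumerate}
\item $\{P(n):n\in\N\}$, with $P$ nonconstant and intersective;
\item $\{P(p):p\text{ prime}\}$, with $P$ nonconstant and intersective of the second kind;
\item $\{\lfloor n^c\rfloor:n\in\N\}$, with $c>0$ not an integer.
\end{enumerate}
Then $A-A+S$ contains a subgroup of finite index in cases \textup{(i)} and \textup{(ii)}, and equals $\Z$ in case \textup{(iii)}. In all three cases, every finite partition of $S$ has a $\DB$-expanding cell.
\end{Maintheorem}

\subsection{Restricted sums}\label{sec:restricted}

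Motivated by work of Bulinski and Fish \cite{BF}, the authors of \cite{BGLL} deduce Theorem~\ref{thm:B} from three stronger results, which we state together. Let $\ell\ge0$, and let $a_0,\dots,a_\ell:I\to\Z$ be as in one of these cases:
\begin{enumerate}
\item $I=\N$, the $a_i$ are jointly intersective polynomials, and $a_0$ is nonconstant;
\item $I$ is the set of primes, the $a_i$ are jointly intersective polynomials of the second kind, and $a_0$ is nonconstant;
\item $I=\N$ and $a_i(n)=\lfloor n^{c_i}\rfloor$, where the $c_i>0$ are not integers.
\end{enumerate}
Call $a_0$ \emph{independent} if it lies outside the $\Q$-span of $a_1,\dots,a_\ell$ in cases (i) and (ii), or if $c_0\notin\{c_1,\dots,c_\ell\}$ in case (iii).

\begin{Maintheorem}[{\cite[Theorems 4.6, 4.9 and 4.12]{BGLL}}]\label{thm:C}
Let $A\subseteq\Z$ and $E\subseteq\Z^\ell$ have positive upper Banach density. The set
\[
S=\{a_0(n):n\in I,\ (a_1(n),\dots,a_\ell(n))\in E-E\}
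\]
supports a KMF mean, so $A-A+S$ contains a Bohr set. If $a_0$ is independent, then $A-A+S$ contains a subgroup of finite index in cases \textup{(i)} and \textup{(ii)}, and equals $\Z$ in case \textup{(iii)}.
\end{Maintheorem}

\subsection{The method and its relation to earlier work}

As in \cite{BGLL}, we write the correlation function of $A$ as the Fourier transform of a measure, discard the continuous part, and average translates over $S$. This scheme descends from Furstenberg \cite{Furstenberg} and from Kamae and Mend\`es France \cite{KMF}.

The proof in \cite{BGLL} first multiplies the transform by the indicator function of a Bohr set. The product is in general not a transform, and it is handled with almost periodic bump functions and trigonometric approximation. We make no cutoff, because the correlation function is already nonnegative. The average can then be computed exactly, and its Fourier series \eqref{eq:series} displays the spectrum of the mean. The passage from such a series to a Bohr set is Bogolyubov's. We need no theory of almost periodic functions, and no formula for the mean value of a transform. For a general measure, taking a high power does the work of the cutoff.

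For the applications, the proof in \cite{BGLL} averages over all of $I$. It then has to truncate the rational atoms, separate cases according to linear relations among the $a_i$, and invoke an equidistribution theorem on nilmanifolds \cite{Frantzikinakis}. We average over a progression of modulus $k!$ and let $k\to\infty$, a device from \cite{KMF} that is developed for $\Z^d$ in \cite{BL}. Every exponential average then tends to $0$ or $1$, and all the required properties follow from one formula, \eqref{eq:product}. The weight used there to impose the restriction by $E-E$ comes from \cite{BGLL}. For earlier work on averages along $\lfloor n^c\rfloor$ and their use in sumsets, see \cite{BKQW,Griesmer}.

No result of \cite{BGLL} is assumed. Apart from basic properties of measures and means, Theorem~\ref{thm:A} uses only Bochner's theorem. The applications also use the classical equidistribution theorems stated in Section~\ref{sec:zeroone}.

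\section{Definitions and notation}

\subsection{Means and density}

A \emph{mean} on a set $X$ is a positive linear functional $m$ on $\ell^\infty(X)$ with $m(1)=1$. It satisfies $|m(f)|\le m(|f|)\le m(|f|^2)^{1/2}\le\|f\|_\infty$. It is \emph{supported on $S$} if $m(1_S)=1$. In that case $m(f)=m(1_Sf)$, so a real function $f$ with $m(f)>0$ is positive somewhere on $S$.

For a function $f$ on $G$, put $\tau_gf(x)=f(x-g)$. A mean $\nu$ on $G$ is \emph{invariant} if $\nu(\tau_gf)=\nu(f)$ for all $g$ and $f$. The \emph{upper Banach density} $d^*(A)$ is the supremum of $\nu(1_A)$ over invariant means $\nu$.

\subsection{Measures and correlation functions}

By a \emph{measure} we mean a finite complex Radon measure $\rho$ on $\widehat G$. Its \emph{transform} is $\hat\rho(g)=\int\overline{\chi}(g)\,d\rho(\chi)$. Transforms form an algebra that contains the constants and is closed under complex conjugation \cite[Section 1.3]{Rudin}. A measure is \emph{continuous} if every point has mass zero. We write $\rho=\rho_\dis+\rho_\con$, where $\rho_\con$ is continuous and
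\[
\hat\rho_\dis=\sum_\chi\rho(\{\chi\})\,\overline\chi,\qquad \sum_\chi|\rho(\{\chi\})|<\infty .
\]
Bochner's theorem \cite[Section 1.4.3]{Rudin} says that every positive definite function on $G$ is the transform of a positive measure. It gives the following standard fact, which is all we use about sets of positive density.

\begin{lemma}\label{lem:corr}
If $d^*(A)>0$, there is a positive measure $\sigma_A$ with $\sigma_A(\{\chi_0\})>0$ and $0\le\hat\sigma_A\le1_{A-A}$.
\end{lemma}

\begin{proof}
Take an invariant mean $\nu$ with $\alpha=\nu(1_A)>0$. The function $\phi(g)=\nu(1_A\cdot\tau_g1_A)$ satisfies $0\le\phi\le1_{A-A}$. With $f=1_A-\alpha$ we have $\phi(g)-\alpha^2=\nu(f\cdot\tau_gf)$. This is positive definite, since
$\sum_{g,h}z_g\overline{z_h}\,\nu(f\cdot\tau_{g-h}f)=\nu(|\sum_gz_g\tau_gf|^2)\ge0$ for finitely supported $z$.
Take its Bochner measure and add mass $\alpha^2$ at $\chi_0$.
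\end{proof}

\subsection{KMF means}\label{sec:kmf}

\begin{definition}[\cite{BGLL}]
A mean $m$ on $G$, not necessarily invariant, is a \emph{KMF mean} if
\begin{enumerate}[label=(K\arabic*)]
\item $m(|\hat\sigma|^2)=0$ for every continuous positive measure $\sigma$;
\item $m(1_B)>0$ for every Bohr set $B$.
\end{enumerate}
Its \emph{spectrum} is $\spec(m)=\{\chi\in\widehat G:m(\overline\chi)\ne0\}$.
\end{definition}

A continuous measure is a linear combination of four continuous positive ones. Hence (K1) implies
\begin{equation}\label{eq:null}
m(|\hat\rho|)=0\quad\text{for every continuous measure }\rho .
\end{equation}

\section{Bohr structure in \texorpdfstring{$A-A+S$}{A-A+S}}

\subsection{Absolutely convergent Fourier series}

\begin{lemma}\label{lem:series}
Let $f=\sum_\chi b_\chi\chi$ with $\sum_\chi|b_\chi|<\infty$, and suppose that $\Re f(0)=2\epsilon>0$. Then $\Re f>\epsilon$ on a Bohr set with frequencies in $\{\chi:b_\chi\ne0\}$.
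\end{lemma}

\begin{proof}
Choose a finite $\Lambda\subseteq\{\chi:b_\chi\neq0\}$ with $\sum_{\chi\notin\Lambda}|b_\chi|<\epsilon/4$, and put $\eta=\epsilon/(2\sum_\chi|b_\chi|)$. On $B(\Lambda;\eta)$ we have
$|f-f(0)|\le\eta\sum_{\chi\in\Lambda}|b_\chi|+2\sum_{\chi\notin\Lambda}|b_\chi|<\epsilon$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $m$ be a mean supported on $S$ that satisfies \textup{(K1)}. If $\hat\rho$ is a real-valued transform with $m(\hat\rho)>0$, then $S-\{\hat\rho>0\}$ contains a Bohr set with frequencies in $\spec(m)$.
\end{proposition}

\begin{proof}
For $g\in G$, the function $\tau_g\hat\rho_\con$ is the transform of the continuous measure $\chi(g)\,d\rho_\con(\chi)$, so it has mean zero by \eqref{eq:null}. Applying $m$ term by term to the uniformly convergent series for $\tau_g\hat\rho_\dis$ gives
\begin{equation}\label{eq:series}
m(\tau_g\hat\rho)=\sum_\chi\rho(\{\chi\})\,m(\overline\chi)\,\chi(g).
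\end{equation}
This series converges absolutely and is positive at $g=0$. By Lemma~\ref{lem:series} it is positive on a Bohr set with frequencies in $\spec(m)$. For each $g$ in that set, some $s\in S$ has $\hat\rho(s-g)>0$, and then $g=s-(s-g)\in S-\{\hat\rho>0\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}
Let $\sigma=\sigma_A$. As $\sigma$ is positive and has an atom, $\hat\sigma_\dis(0)>0$. Lemma~\ref{lem:series} gives $\epsilon>0$ and a Bohr set $B$ on which $\Re\hat\sigma_\dis>\epsilon$. By \eqref{eq:null} and (K2),
\begin{equation}\label{eq:positive}
m(1_B\Re\hat\sigma)\ge\epsilon\,m(1_B)-m(|\hat\sigma_\con|)>0 .
\end{equation}
Since $\hat\sigma\ge0$, it follows that $m(\hat\sigma)>0$. Now apply Proposition~\ref{prop:key} and use $\{\hat\sigma>0\}\subseteq A-A$.
\end{proof}

\subsection{Arbitrary measures and partitions}

The same proposition gives the general form of Theorem~\ref{thm:A}, in which the transform may change sign.

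\begin{theorem}[{\cite[Theorem 3.9]{BGLL}}]\label{thm:general}
Let $m$ be a KMF mean supported on $S$, and let $\sigma$ be a positive measure that is not continuous. Then $S-\{\Re\hat\sigma>0\}$ contains a Bohr set with frequencies in $\spec(m)$.
\end{theorem}

\begin{proof}
Scale $\sigma$ to have total mass $1$, so that $u=\Re\hat\sigma\ge-1$. The derivation of \eqref{eq:positive} applies to $\sigma$, so $m(1_Bu)>0$ for some set $B$. The function $(1+u)^k$ is nonnegative and is at least $1+ku$, by Bernoulli's inequality. Hence
\[
m\big((1+u)^k\big)\ge k\,m(1_Bu)>1
\]
for large $k$. Apply Proposition~\ref{prop:key} to the transform $(1+u)^k-1$, which is positive exactly where $u$ is.
\end{proof}

The last assertion of Theorem~\ref{thm:B} needs the following observation. We include the argument of \cite[Proposition 3.11]{BGLL}.

\begin{lemma}\label{lem:partition}
If $S_1\cup\dots\cup S_k$ supports a KMF mean $m$, then some $S_i$ supports a KMF mean.
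\end{lemma}

\begin{proof}
Suppose that for each $i$ there is a Bohr set $B_i$ with $m(1_{S_i\cap B_i})=0$. Then $\bigcap_iB_i$ has mean zero and contains a Bohr set, contrary to (K2). So for some $i$ we have $m(1_{S_i\cap B})>0$ for all Bohr sets $B$. The mean $f\mapsto m(1_{S_i}f)/m(1_{S_i})$ is supported on $S_i$ and satisfies (K1) and (K2).
\end{proof}

\section{Applications}

We identify the dual of $\Z^r$ with $\T^r=\R^r/\Z^r$, so that $\hat\rho(x)=\int e(-\theta\cdot x)\,d\rho(\theta)$, where $e(t)=e^{2\pi it}$. Let $\vec a=(a_0,\dots,a_\ell)$ be as in Section~\ref{sec:restricted}. Put $K=\Q/\Z$ in cases (i) and (ii), and $K=\{0\}$ in case (iii).

\subsection{Averages with a zero-one law}\label{sec:zeroone}

We use three classical facts.
\begin{enumerate}[label=(E\arabic*)]
\item If $f\in\R[x]$ has an irrational coefficient other than its constant term, the average of $e(f(n))$ over $n\le N$ tends to $0$ \cite{Weyl}. So does the average over the primes $n\le N$ \cite{Rhin}.
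\item The primes are equidistributed among the reduced residue classes to any fixed modulus.
\item If $f^{(k)}(x)\to0$ monotonically and $x|f^{(k)}(x)|\to\infty$ for some $k\ge1$, then $(f(n))$ is equidistributed modulo $1$ \cite[Chapter 1, Theorem 3.5]{KN}. This applies to every nonzero finite sum $f(x)=\sum_c\gamma_cx^c$ with positive noninteger exponents: take $k$ to be the ceiling of the largest exponent present.
\end{enumerate}

\begin{lemma}\label{lem:zeroone}
There are a mean $M$ on $I$ and a Borel set $\Gamma\subseteq\T\times\T^\ell$ containing $0$ such that
\begin{equation}\label{eq:zeroone}
M(\hat\rho\circ\vec a)=\rho(\Gamma)\quad\text{for every measure $\rho$ on }\T\times\T^\ell .
\end{equation}
Moreover, if $(\theta_0,\theta')\in\Gamma$, and either $\theta'=0$ or $a_0$ is independent, then $\theta_0\in K$.
\end{lemma}

\begin{proof}
In cases (i) and (ii), choose a common root $r_k$ of the $a_i$ modulo $k!$, coprime to $k!$ in case (ii), and put $I_k=\{n\in I:n\equiv r_k\bmod k!\}$. In case (iii) put $I_k=\N$. Let $\Av_{k,N}$ denote the average over $I_k\cap[1,N]$. We claim that for every $\theta\in\R^{1+\ell}$ the iterated limit
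\[
L(\theta)=\lim_{k\to\infty}\lim_{N\to\infty}\Av_{k,N}\,e(-\theta\cdot\vec a)
\]
exists and equals $0$ or $1$. Granting this, put $\Gamma=\{L=1\}$, a Borel subset of $\T^{1+\ell}$ containing $0$. Define $M(f)=\lim_k\lim_N\Av_{k,N}f$, with both limits taken along a nonprincipal ultrafilter. Two applications of dominated convergence give \eqref{eq:zeroone}. We now prove the claim, together with the last assertion of the lemma.

\smallskip
\emph{Cases \textup{(i)} and \textup{(ii)}.} Write $\theta=v_0+\sum_{j=1}^J\xi_jv_j$, where $v_j\in\Q^{1+\ell}$ and $1,\xi_1,\dots,\xi_J$ are linearly independent over $\Q$.

Suppose that the polynomial $v_j\cdot\vec a$ is nonzero for some $j\ge1$. It is then nonconstant, since a fixed nonzero integer multiple of it takes values divisible by every $k!$. So $\theta\cdot\vec a$ has an irrational coefficient other than its constant term, and adding a rational linear term does not change this. Expand the indicator function of $r_k+k!\Z$ in characters modulo $k!$. Since $I_k$ has positive relative density in $I$, fact (E1) shows that the inner limit is $0$ for every $k$.

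Otherwise $\theta\cdot\vec a=v_0\cdot\vec a$. Then $e(-\theta\cdot\vec a)$ is periodic, so the inner limit exists, by (E2) in case (ii). The function equals $1$ on $I_k$ as soon as $k!\,v_0\in\Z^{1+\ell}$, so $L(\theta)=1$. If $\theta'=0$, then $\theta_0a_0\in\Q[x]$, so $\theta_0$ is rational. If $a_0$ is independent, the relations $v_j\cdot\vec a=0$ force the zeroth coordinate of each $v_j$ with $j\ge1$ to vanish, so again $\theta_0$ is rational.

\smallskip
\emph{Case \textup{(iii)}.} Collect equal exponents to write $\theta\cdot\vec a(n)=\sum_c\beta_c\lfloor n^c\rfloor$, where $c$ runs over the distinct $c_i$. If $\theta'=0$ or $a_0$ is independent, then $\beta_{c_0}=\theta_0$. If all $\beta_c$ are integers, then $L(\theta)=1$. It remains to show that $L(\theta)=0$ when some $\beta_c$ is not an integer.

By (E3) and Weyl's criterion, the points $x_n=(n^c\bmod1)_c$ are equidistributed in their torus. Writing $\{\cdot\}$ for the fractional part, we have
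\[
e(-\theta\cdot\vec a(n))=e\Big(-\sum_c\beta_cn^c\Big)h(x_n),\qquad h(x)=e\Big(\sum_c\beta_c\{x_c\}\Big).
\]
Given $\epsilon>0$, choose a trigonometric polynomial $t$ with $\int|h-t|<\epsilon$. As $|h-t|$ is Riemann integrable, replacing $h$ by $t$ changes the average by less than $\epsilon$ for large $N$. What remains is a finite combination of averages of $e(\sum_c(j_c-\beta_c)n^c)$ with $j_c\in\Z$. Each tends to $0$ by (E3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

\begin{proof}
Take $\sigma_E$ from Lemma~\ref{lem:corr} and put $w(n)=\hat\sigma_E(a_1(n),\dots,a_\ell(n))$. Then $0\le w\le1$, and $w(n)>0$ implies $a_0(n)\in S$. By \eqref{eq:zeroone},
\begin{equation}\label{eq:product}
M\big(w\cdot(\hat\rho\circ a_0)\big)=(\rho\times\sigma_E)(\Gamma)\quad\text{for every measure $\rho$ on }\T .
\end{equation}
Taking for $\rho$ the point mass $\delta_0$ gives $M(w)\ge\sigma_E(\{0\})>0$. Therefore
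\[
m(f)=M\big(w\cdot(f\circ a_0)\big)/M(w)
\]
is a mean supported on $S$.

\smallskip
\emph{Property \textup{(K1)}.} Let $\sigma$ be a continuous positive measure on $\T$. Then $|\hat\sigma|^2=\hat\rho$, where $\rho$ is the image of $\sigma\times\sigma$ under subtraction. By Fubini's theorem $\rho$ is continuous. Since $w\le1$ and $K$ is countable, Lemma~\ref{lem:zeroone} gives
\[
M(w)\,m(|\hat\sigma|^2)\le M(\hat\rho\circ a_0)=(\rho\times\delta_0)(\Gamma)\le\rho(K)=0 .
\]

\emph{Property \textup{(K2)}.} Let $B=B(\Lambda;\eta)$. Partition $\Z$ into finitely many sets, on each of which every $\chi\in\Lambda$ varies by less than $\eta$. One of them, $C$, has $d^*(C)>0$. Since $C-C\subseteq B$, we have $1_B\ge\hat\sigma_C$, and \eqref{eq:product} gives
\[
M(w)\,m(1_B)\ge(\sigma_C\times\sigma_E)(\Gamma)\ge\sigma_C(\{0\})\,\sigma_E(\{0\})>0 .
\]

\emph{The spectrum.} Suppose that $a_0$ is independent and $\alpha\notin K$. Then $\Gamma$ does not meet $\{\alpha\}\times\T^\ell$, so \eqref{eq:product} with $\rho=\delta_\alpha$ gives $\alpha\notin\spec(m)$. Thus $\spec(m)\subseteq K$.

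\smallskip
Theorem~\ref{thm:A} now gives all the assertions about $A-A+S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{proof}
Apply Theorem~\ref{thm:C} with $\ell=0$. There is then no restriction on $n$, and $a_0$ is automatically independent. This gives the assertions about $A-A+S$ and shows that $S$ supports a KMF mean. The statement about partitions follows from Lemma~\ref{lem:partition} and Theorem~\ref{thm:A}.
\end{proof}

\section{An open question}

The number of frequencies supplied by Lemma~\ref{lem:series} depends on the tail of the series \eqref{eq:series}, which our argument does not control in terms of $d^*(A)$. It therefore does not settle the following question.

\begin{question}[{\cite[Question 7.7]{BGLL}}]
In Theorem~\ref{thm:A}, can one find a Bohr set in $A-A+S$ whose radius and number of frequencies are controlled by $S$ and $d^*(A)$ alone?
\end{question}

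\end{document}
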